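\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Twisted potentials on surfaces and periodicity]{Twisted potentials on surfaces and the periodicity conjecture for local algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the periodicity problem for the algebras and species defined by the relations of a weighted surface algebra with arbitrary non-zero coefficients, under the assumption that the weighted valencies are at least $4$. The coefficients form a multiplicative $1$-chain $c$ on a closed surface. We prove that the algebra is twisted periodic exactly when $c$ is a cycle, that it is symmetric exactly when $c$ is a boundary, and that its period is four times the order of the homology class of $c^2$.

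For a species with one vertex, this yields a local algebra of length $12$ which is twisted periodic but not periodic. It exists over every field that has a cyclic cubic extension and is not algebraic over a finite field. Thus the periodicity conjecture, whose general form was recently disproved by Enomoto, fails for local algebras in every characteristic. The case of symmetric algebras is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The potentials that Labardini-Fragoso \cite{Labardini} attached to triangulations of closed surfaces are a rich source of periodic algebras. By work of Ladkani \cite{Ladkani} and Erdmann--Skowro\'nski \cite{ES-weighted}, they give rise to symmetric algebras of period $4$, known as weighted surface algebras. The defining relations of such an algebra involve one coefficient for each puncture. In this paper we allow one coefficient for each arrow, and we also allow the arrows to be semilinear with respect to a Galois extension. Our main result (Theorems \ref{thm:split} and \ref{thm:species}) decides, in terms of the homology of a surface, which of the resulting algebras are self-injective, symmetric or periodic, and computes the period.

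The motivation is the \emph{periodicity conjecture} of Erdmann--Skowro\'nski \cite{ES-conjecture}, which predicts that an algebra whose simple modules are all periodic is periodic as a bimodule. Green--Snashall--Solberg \cite{GSS} showed that, over an algebraically closed field, such an algebra is periodic up to a twist by an automorphism. Accordingly, over an arbitrary field one asks whether every twisted periodic algebra is periodic, cf.\ \cite{CDIM}. Enomoto \cite[Theorem 4.3]{Enomoto} has given a negative answer: over an algebraically closed field with an element of infinite multiplicative order, there is a $36$-dimensional algebra which is twisted periodic, has simple modules of period $4$, and is not periodic.

This leaves the question of which natural classes of algebras satisfy the conjecture. We show that local algebras do not, in any characteristic. Let $K/k$ be a cyclic extension of degree $3$ with Galois group $\langle\rho\rangle$, and let $a\in K^\times$. Let $L(a)$ be the $k$-algebra generated by $K$ and two elements $x,y$, subject to
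\begin{equation}\label{eq:local}
\begin{gathered}
xb=\rho(b)x,\qquad yb=\rho(b)y\qquad(b\in K),\\
x^2=yxyxy\,a,\qquad y^2=xyxyx\,a^{-1},\qquad x^2y=xy^2=y^2x=yx^2=0.
\end{gathered}
\end{equation}
Theorem \ref{thm:local} states that $L(a)$ is a twisted periodic local algebra of length $12$, and that its period is four times the order of $a^2$ in $K^\times/k^\times$. This order can be made infinite over $\mathbb{Q}$ and over $\mathbb{F}_p(w)$ for every prime $p$. To the best of our knowledge, no local counterexample in positive characteristic has appeared in the literature.

Let us state the limits of these results. The failure of the conjecture in general is Enomoto's theorem, and we claim no novelty for the split torus algebra of Example \ref{ex:torus}. Our local algebras have residue field $K\neq k$, so we say nothing about local algebras over algebraically closed fields. Above all, we do not settle the conjecture for symmetric algebras: the symmetric members of our family all turn out to have period $4$.

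The relations we use, and the shape of the bimodule resolution, are those of \cite{ES-weighted} and \cite{Ladkani}. Twisted potentials and the complexes they define are taken from Bocklandt--Schedler--Wemyss \cite{BSW}. We describe species by means of the modulating functions of Geuenich--Labardini-Fragoso \cite{GL}.

The paper is arranged as follows. Section \ref{sec:background} recalls what we need about periodic algebras and triangulation quivers. In Section \ref{sec:chain} we attach an algebra to each $1$-chain, and show that it can be self-injective only if the chain is a cycle. In Section \ref{sec:potential} we attach a twisted potential and a Frobenius form to each cycle. Section \ref{sec:split} computes the period in the split case, and Section \ref{sec:species} passes to species. The local algebras are treated in Section \ref{sec:examples}. The exactness of the bimodule resolution is checked in Section \ref{sec:technical}.

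\section{Background}\label{sec:background}

Throughout, $k$ is an arbitrary field. Modules are right modules and paths are composed from left to right. An arrow $\alpha$ goes from its tail $t(\alpha)$ to its head $h(\alpha)$.

\subsection{Periodic and twisted periodic algebras}\label{subsec:periodic}

Let $\Lambda$ be a finite-dimensional $k$-algebra. We write $\Omega^n_{\Lambda^e}(\Lambda)$ for the $n^{\text{th}}$ syzygy in the minimal projective bimodule resolution of $\Lambda$. For a $k$-algebra endomorphism $\sigma$ of $\Lambda$, we write $\Lambda_\sigma$ for the bimodule $\Lambda$ with actions $a\cdot m\cdot b=am\sigma(b)$.

\begin{defi}
The algebra $\Lambda$ is \emph{twisted periodic} if $\Omega^n_{\Lambda^e}(\Lambda)\cong\Lambda_\sigma$ for some $n\geq1$ and some automorphism $\sigma$. Its \emph{period} is the least $n\geq 1$ such that $\Omega^n_{\Lambda^e}(\Lambda)\cong\Lambda$, or $\infty$ if there is none. It is \emph{periodic} if its period is finite. The period of a module is defined similarly.
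\end{defi}

\begin{question}[Periodicity conjecture, \cite{ES-conjecture}, \cite{CDIM}]\label{q:periodicity}
Is every twisted periodic algebra periodic?
\end{question}

We will use the following standard facts.
\begin{itemize}
\item[(a)] For an automorphism $\sigma$, we have $\Lambda_\sigma\cong\Lambda$ if and only if $\sigma$ is inner. If $\Omega^n_{\Lambda^e}(\Lambda)\cong\Lambda_\sigma$, then $\Omega^{nj}_{\Lambda^e}(\Lambda)\cong\Lambda_{\sigma^j}$ for all $j\geq1$.
\item[(b)] A twisted periodic algebra is self-injective. Indeed, tensoring with the bimodule resolution shows that every module embeds in a projective one. If $\Lambda$ has period $n<\infty$, then $\Omega^nS\cong S$ for every non-projective simple module $S$.
\item[(c)] Suppose that $\lambda:\Lambda\to k$ is linear and that the form $(a,b)\mapsto\lambda(ab)$ is non-degenerate. Then $\Lambda$ is self-injective, and $\lambda(ab)=\lambda(b\nu(a))$ for a unique automorphism $\nu$, the \emph{Nakayama automorphism}. The algebra is symmetric if and only if $\nu$ is inner.
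\item[(d)] Let $K/k$ be a finite separable extension. The functor $K\otimes_k-$ commutes with radicals and with minimal projective resolutions. By the Noether--Deuring theorem, two finite-dimensional modules that become isomorphic over $K$ are already isomorphic.
\end{itemize}

\subsection{Triangulation quivers and their surfaces}

\begin{defi}[\cite{Ladkani}, \cite{ES-weighted}]
A \emph{triangulation quiver} is a pair $(Q,f)$, where $Q$ is a finite quiver with exactly two arrows starting and exactly two arrows ending at each vertex, and $f$ is a permutation of $Q_1$ such that $t(f\alpha)=h(\alpha)$ for all $\alpha$ and $f^3=\operatorname{id}$.
\end{defi}

Loops are allowed, and we do not require $Q$ to be connected. Let $\oa$ be the arrow other than $\alpha$ that starts at $t(\alpha)$, and let $g$ be the permutation $g\alpha=\overline{f\alpha}$. Note that
\begin{equation}\label{eq:fg}
g(f^2\alpha)=\oa,
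\end{equation}
and that the two arrows ending at $t(\alpha)$ are $f^2\alpha$ and $f^2\oa$.

Attach a disc to $Q$ along each $f$-orbit and along each $g$-orbit. Every arrow lies on one disc of each kind, and the link of every vertex is a $4$-cycle. The result is therefore a closed surface $\Sigma$. It is oriented by letting the $f$-discs follow the arrows and the $g$-discs oppose them. Every closed oriented surface arises in this way: given a triangulation, take its arcs as vertices and its angles as arrows, and let $f$ rotate each triangle.

We use the cellular homology of $\Sigma$ with coefficients in the multiplicative group $k^\times$.

\begin{defi}\label{def:homology}
A \emph{$1$-chain} is a function $c:Q_1\to k^\times$. It is a \emph{cycle} if
\[
\prod_{t(\alpha)=i}c_\alpha=\prod_{h(\beta)=i}c_\beta\qquad\text{for every }i\in Q_0.
\]
It is a \emph{boundary} if $c=u/v$ for functions $u,v:Q_1\to k^\times$ such that $u$ is constant on $g$-orbits and $v$ is constant on $f$-orbits. The class of a cycle $c$ in $H_1(\Sigma;k^\times)$ is denoted $[c]$. A function $s:Q_1\to k^\times$ is a \emph{coboundary} if $s_\alpha=z_{h(\alpha)}/z_{t(\alpha)}$ for some $z:Q_0\to k^\times$.
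\end{defi}

If $\Sigma$ is connected of genus $m$, then $H_1(\Sigma;k^\times)\cong(k^\times)^{2m}$.

From now on we fix a triangulation quiver $(Q,f)$ and a function $N:Q_1\to\mathbb{Z}$ such that
\begin{equation}\label{eq:N}
N_{g\alpha}=N_\alpha,\qquad g^{N_\alpha}\alpha=\alpha\qquad\text{and}\qquad N_\alpha\geq4\qquad\text{for all }\alpha\in Q_1.
\end{equation}
Thus $N_\alpha$ is a multiple of the length of the $g$-orbit of $\alpha$. We call it the \emph{weighted valency}. We set
\[
T_\alpha=\alpha\cdot f\alpha\cdot f^2\alpha,\qquad
B_\alpha=\alpha\cdot g\alpha\cdots g^{N_\alpha-1}\alpha,\qquad
A_\alpha=\alpha\cdot g\alpha\cdots g^{N_\alpha-2}\alpha .
\]
By \eqref{eq:fg} and \eqref{eq:N},
\begin{equation}\label{eq:AB}
B_\alpha=\alpha A_{g\alpha},\qquad B_{g\alpha}=A_{g\alpha}\alpha,\qquad B_{\oa}=A_{\oa}\cdot f^2\alpha.
\end{equation}

A path of length $2$ is either an \emph{$f$-step} $\alpha\cdot f\alpha$ or a \emph{$g$-step} $\alpha\cdot g\alpha$, and never both. A path is \emph{mixed} if it contains steps of both kinds. A non-trivial path without $f$-steps is a \emph{$g$-path}.

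\section{The algebra associated to a $1$-chain}\label{sec:chain}

\begin{defi}\label{def:algebra}
For a $1$-chain $c$, let $\Lambda(c)$ be the quotient of $kQ$ by the ideal generated by the mixed paths and the elements
\[
r_\alpha=f\alpha\cdot f^2\alpha-c_\alpha A_{g\alpha},\qquad\alpha\in Q_1.
\]
\end{defi}

When $c$ is constant on $g$-orbits, this is a weighted surface algebra in the sense of \cite{ES-weighted}. We denote by $J$ the ideal of $\Lambda(c)$ generated by the arrows.

\begin{lemma}\label{lemma:span}
For every arrow $\alpha$, the following hold in $\Lambda(c)$:
\begin{equation}\label{eq:T=B}
T_\alpha=c_\alpha B_\alpha=c_{f^2\alpha}B_{\oa}\qquad\text{and}\qquad B_\alpha J=0.
\end{equation}
If $i=t(\alpha)$, then $e_i\Lambda(c)$ is spanned by $e_i$, by $B_\alpha$, and by the non-trivial initial subpaths of $A_\alpha$ and $A_{\oa}$. The algebra $\Lambda(c)$ is finite-dimensional and $J$ is its radical.
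\end{lemma}

\begin{proof}
By \eqref{eq:fg} and \eqref{eq:AB}, we have $\alpha r_\alpha=T_\alpha-c_\alpha B_\alpha$ and $r_{f^2\alpha}\cdot f^2\alpha=T_\alpha-c_{f^2\alpha}B_{\oa}$. This gives the first two equalities. The paths $B_\alpha\oa$ and $B_{\oa}\alpha$ are mixed, and $B_\alpha$ is proportional to $B_{\oa}$ in $\Lambda(c)$. Hence $B_\alpha J=0$.

It follows that a $g$-path starting with $\alpha$ vanishes if it is longer than $B_\alpha$. Now consider a path that starts with $\alpha$ and has only $f$-steps. It is a multiple of $A_{\oa}$ if its length is $2$, a multiple of $B_\alpha$ if its length is $3$, and zero if it is longer. This proves the statement about $e_i\Lambda(c)$, and shows that $J$ is nilpotent.
\end{proof}

\begin{prop}\label{prop:non-cycle}
If $c$ is not a cycle, then $\Lambda(c)$ is not self-injective.
\end{prop}

\begin{proof}
Choose $\alpha$ with $c_\alpha c_{\oa}\neq c_{f^2\alpha}c_{f^2\oa}$, and let $i=t(\alpha)$. Applying \eqref{eq:T=B} to $\alpha$ and to $\oa$, we get $c_\alpha c_{\oa}B_\alpha=c_{f^2\alpha}c_{f^2\oa}B_\alpha$. Hence $B_\alpha=0$.

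Let $M$ be the vector space with basis $(m_p)$, where $p$ runs over the initial subpaths of $A_\alpha$ and $A_{\oa}$, including $e_i$. We make $M$ into a $kQ$-module as follows. For an arrow $\delta$, set $m_p\delta=m_{p\delta}$ whenever $p\delta$ is one of these subpaths. Set also
\[
m_\alpha\cdot f\alpha=c_{f^2\alpha}m_{A_{\oa}},\qquad m_{\oa}\cdot f\oa=c_{f^2\oa}m_{A_\alpha}.
\]
All other products of basis vectors with arrows are zero.

The module $M$ is generated by $m_{e_i}$, and this vector is annihilated by every $r_\beta$. It is also annihilated by every path of length at least $3$ that contains an $f$-step, and by every $g$-path whose length is at least the weighted valency of its arrows. If $p$ is a non-trivial path, then both terms of $pr_\beta$ are of one of these two kinds, or zero. Every mixed path is of the first kind. Therefore $M$ is a $\Lambda(c)$-module.

Since $B_\alpha=0$, Lemma \ref{lemma:span} shows that the surjection $e_i\Lambda(c)\to M$ is an isomorphism. The socle of $M$ contains the independent vectors $m_{A_\alpha}$ and $m_{A_{\oa}}$. So the indecomposable projective module $e_i\Lambda(c)$ is not injective.
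\end{proof}

\section{The twisted potential associated to a cycle}\label{sec:potential}

The next lemma is an explicit form of Poincar\'e duality on $\Sigma$.

\begin{lemma}\label{lemma:duality}
Let $c$ be a cycle. There exist functions $u,v,s:Q_1\to k^\times$ such that
\begin{equation}\label{eq:uvs}
c_\alpha=u_\alpha/v_\alpha,\qquad u_{g\alpha}=s_\alpha u_\alpha,\qquad v_{f\alpha}=s_\alpha v_\alpha\qquad\text{for all }\alpha\in Q_1.
\end{equation}
For any such functions and any integer $n$, the function $s^n$ is a coboundary if and only if $c^n$ is a boundary.
\end{lemma}

\begin{proof}
The first two equations define $v$ and $s$ in terms of $u$. The third then becomes
\begin{equation}\label{eq:u}
u_{g\beta}/u_{f\beta}=c_\beta/c_{f\beta}\qquad\text{for all }\beta\in Q_1.
\end{equation}
For the two arrows $\beta$ that end at $t(\alpha)$, this reads
\[
u_{\oa}/u_\alpha=c_{f^2\alpha}/c_\alpha\qquad\text{and}\qquad u_\alpha/u_{\oa}=c_{f^2\oa}/c_{\oa}.
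\]
These two conditions are equivalent because $c$ is a cycle. Thus \eqref{eq:u} has a solution, which is unique up to replacing $u_\alpha$ with $z_{t(\alpha)}u_\alpha$ for an arbitrary $z:Q_0\to k^\times$. This replacement multiplies $s_\alpha$ by $z_{h(\alpha)}/z_{t(\alpha)}$.

Consequently, $s$ is a coboundary if and only if \eqref{eq:uvs} has a solution with $s=1$. By Definition \ref{def:homology}, this means that $c$ is a boundary. For general $n$, apply this to $c^n$ and the solution $(u^n,v^n,s^n)$.
\end{proof}

For the rest of the section, $c$ is a cycle, $(u,v,s)$ satisfies \eqref{eq:uvs}, and $\Lambda=\Lambda(c)$.

\begin{defi}
The \emph{twisted potential} of $c$, with respect to $(u,v,s)$, is the element
\[
W=\sum_{\alpha\in Q_1}(v_\alpha T_\alpha-u_\alpha B_\alpha)\in kQ.
\]
\end{defi}

Write $R_\alpha=v_\alpha r_\alpha$. By \eqref{eq:AB} and \eqref{eq:uvs}, we have $\alpha R_\alpha=v_\alpha T_\alpha-u_\alpha B_\alpha$ and $s_\beta R_\beta\beta=v_{f\beta}T_{f\beta}-u_{g\beta}B_{g\beta}$. Therefore, for every vertex $i$,
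\begin{equation}\label{eq:twisted-cyclic}
e_iW=\sum_{t(\alpha)=i}\alpha R_\alpha=\sum_{h(\beta)=i}s_\beta R_\beta\beta\qquad\text{in }kQ.
\end{equation}
So $W$ is invariant under cyclic rotation up to the twist $s$, as in \cite{BSW}.

The Frobenius form of $\Lambda$ is obtained by inverting the functions $u$ and $v$. Let $\lambda:kQ\to k$ be the linear form given by
\[
\lambda(T_\alpha)=v_\alpha^{-1},\qquad\lambda(B_\alpha)=u_\alpha^{-1},\qquad\lambda(p)=0\ \text{ for every other path }p.
\]
By \eqref{eq:T=B} and \eqref{eq:u}, we have $u_\alpha B_\alpha=u_{\oa}B_{\oa}$ in $\Lambda$. We denote this element by $\omega_{t(\alpha)}$.

\begin{prop}\label{prop:frobenius}
\begin{enumerate}
\item The elements $e_i$ and $\omega_i$ for $i\in Q_0$, together with the non-trivial initial subpaths of the paths $A_\alpha$, form a basis $\B$ of $\Lambda$. In particular, $\dim e_{t(\alpha)}\Lambda=N_\alpha+N_{\oa}$.
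\item The form $\lambda$ descends to $\Lambda$ and is non-degenerate there. Its Nakayama automorphism is given by $\nu(e_i)=e_i$ and $\nu(\alpha)=s_\alpha\alpha$.
\item For $n\in\mathbb{Z}$, the automorphism $\nu^n$ is inner if and only if $[c]^n=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p$ be a path. We have $\alpha p=T_\alpha$ if and only if $p\alpha=T_{f\alpha}$, and $\alpha p=B_\alpha$ if and only if $p\alpha=B_{g\alpha}$. In all other cases $\lambda(\alpha p)=0=\lambda(p\alpha)$. By \eqref{eq:uvs} it follows that $\lambda(\alpha p)=s_\alpha\lambda(p\alpha)$. Since $\lambda$ is supported on cycles of $Q$, we obtain
\begin{equation}\label{eq:nakayama}
\lambda(ab)=\lambda(b\nu(a))\qquad\text{for all }a,b\in kQ,
\end{equation}
where $\nu$ is the automorphism of $kQ$ given by the formulas in (2).

In view of \eqref{eq:nakayama}, the form $\lambda$ descends to $\Lambda$ provided $\lambda(rp)=0$ for every defining relation $r$ and every path $p$. This is clear if $r$ is a mixed path. If $r=r_\alpha$, then its first term is an $f$-step and its second term contains a $g$-step. So $\lambda$ vanishes on both terms of $r_\alpha p$ unless $p=\alpha$, and
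\[
\lambda(r_\alpha\alpha)=v_{f\alpha}^{-1}-c_\alpha u_{g\alpha}^{-1}=s_\alpha^{-1}(v_\alpha^{-1}-c_\alpha u_\alpha^{-1})=0.
\]

The family $\B$ spans $\Lambda$ by Lemma \ref{lemma:span}. A product of two $g$-paths has at most one $f$-step, so it is not one of the paths $T_\alpha$. Also, $\omega_iJ=0$. Hence, for $b,b'\in\B$, we have $\lambda(bb')\neq0$ exactly when $\{b,b'\}=\{e_i,\omega_i\}$ for some $i$, or when $b$ and $b'$ are $g$-paths whose concatenation is some $B_\alpha$. Thus the matrix $(\lambda(bb'))$ has exactly one non-zero entry in each row and each column. This proves (1) and (2).

Finally, consider a unit of $\Lambda$ congruent to $\sum_iz_ie_i$ modulo $J$. Conjugation by it multiplies the class of $\alpha$ in $J/J^2$ by $z_{t(\alpha)}/z_{h(\alpha)}$. Hence $s^n$ is a coboundary if $\nu^n$ is inner. Conversely, if $s^n$ is a coboundary, then $\nu^n$ is conjugation by an element of the form $\sum_iz_ie_i$. Now (3) follows from Lemma \ref{lemma:duality}.
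\end{proof}

\section{The split case: The homology class determines the period}\label{sec:split}

The twist $s$ enters the bimodule resolution twice, once through the potential and once through the Frobenius form. The next proposition says that the two contributions add up. Its proof is given in Section \ref{sec:technical}.

\begin{prop}\label{prop:resolution}
Let $c$ be a cycle and $\Lambda=\Lambda(c)$. Then $\Omega^4_{\Lambda^e}(\Lambda)\cong\Lambda_{\nu^{-2}}$, and every simple $\Lambda$-module has period exactly $4$.
\end{prop}

\begin{thm}\label{thm:split}
Let $(Q,f)$ be a triangulation quiver with surface $\Sigma$, let $N$ satisfy \eqref{eq:N}, and let $c$ be a $1$-chain. The following are equivalent:
\begin{enumerate}
\item $c$ is a cycle;
\item $\Lambda(c)$ is twisted periodic;
\item $\Lambda(c)$ is self-injective.
\end{enumerate}
If they hold, then all simple modules have period $4$, the algebra $\Lambda(c)$ is symmetric if and only if $[c]=1$ in $H_1(\Sigma;k^\times)$, and the period of $\Lambda(c)$ is $4\cdot\ord([c]^2)$, whether finite or infinite.
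\end{thm}

\begin{proof}
Proposition \ref{prop:resolution} gives (1)$\Rightarrow$(2), fact (b) of Subsection \ref{subsec:periodic} gives (2)$\Rightarrow$(3), and Proposition \ref{prop:non-cycle} gives (3)$\Rightarrow$(1). The criterion for symmetry is the case $n=1$ of Proposition \ref{prop:frobenius}(3).

Write $\Lambda=\Lambda(c)$. The simple modules have period $4$, so the period of $\Lambda$, if finite, is a multiple of $4$. By fact (a), we have $\Omega^{4j}_{\Lambda^e}(\Lambda)\cong\Lambda_{\nu^{-2j}}$, and this bimodule is isomorphic to $\Lambda$ if and only if $\nu^{2j}$ is inner. By Proposition \ref{prop:frobenius}(3), this happens if and only if $[c]^{2j}=1$.
\end{proof}

\section{From the split case to species}\label{sec:species}

Let $K/k$ be a finite Galois extension with group $G$. Following \cite{GL}, we call a function $\gamma:Q_1\to G$ a \emph{modulating function}. We extend it multiplicatively to paths, and we say that it is \emph{flat} if $\gamma_{T_\alpha}=1=\gamma_{B_\alpha}$ for all $\alpha$.

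Let $K_\gamma Q$ be the path algebra of the corresponding species. It is the $k$-algebra which has the paths of $Q$ as a left $K$-basis, and in which $pb=\gamma_p(b)p$ for every path $p$ and every $b\in K$.

\begin{defi}
For a flat modulating function $\gamma$ and a function $c:Q_1\to K^\times$, let $\Lambda(\gamma,c)$ be the quotient of $K_\gamma Q$ by the ideal generated by the mixed paths and the elements $f\alpha\cdot f^2\alpha-A_{g\alpha}c_\alpha$ for $\alpha\in Q_1$.
\end{defi}

Let $\widetilde Q$ be the quiver with vertex set $Q_0\times G$ and with an arrow
\[
(\alpha,\theta):(t(\alpha),\theta)\longrightarrow(h(\alpha),\theta\gamma_\alpha)
\]
for each $\alpha\in Q_1$ and $\theta\in G$. Set
\[
\widetilde f(\alpha,\theta)=(f\alpha,\theta\gamma_\alpha),\qquad\widetilde N_{(\alpha,\theta)}=N_\alpha,\qquad\widetilde c_{(\alpha,\theta)}=\theta(c_\alpha).
\]
Then $\widetilde g(\alpha,\theta)=(g\alpha,\theta\gamma_\alpha)$. Since $\gamma$ is flat, $(\widetilde Q,\widetilde f)$ is a triangulation quiver and $\widetilde N$ satisfies \eqref{eq:N}. We denote its surface by $\widetilde\Sigma$, and we denote by $\Lambda(\widetilde c\,)$ the $K$-algebra given by Definition \ref{def:algebra}.

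\begin{lemma}\label{lemma:base-change}
There is a $K$-algebra isomorphism $K\otimes_k\Lambda(\gamma,c)\cong\Lambda(\widetilde c\,)$.
\end{lemma}

\begin{proof}
The algebra $K\otimes_kK$ has a $K$-basis of orthogonal idempotents $\varepsilon_\theta$, $\theta\in G$, characterized by $\varepsilon_\theta(1\otimes b)=\varepsilon_\theta(\theta(b)\otimes1)$ for $b\in K$. In $K\otimes_kK_\gamma Q$ we have
\[
\varepsilon_\theta\,\alpha\,(1\otimes b)=(\theta\gamma_\alpha(b)\otimes1)\,\varepsilon_\theta\,\alpha,
\]
and hence $\varepsilon_\theta\alpha=\alpha\varepsilon_{\theta\gamma_\alpha}$. The elements $\varepsilon_\theta p$, for $p$ a path, form a $K$-basis. Therefore the rules $e_{(i,\theta)}\mapsto\varepsilon_\theta e_i$ and $(\alpha,\theta)\mapsto\varepsilon_\theta\alpha$ define an isomorphism $K\widetilde Q\to K\otimes_kK_\gamma Q$.

Under this isomorphism, the mixed paths of $\widetilde Q$ correspond to the elements $\varepsilon_\theta p$ with $p$ mixed. The relation $r_{(\alpha,\theta)}$ corresponds to $(f\alpha\cdot f^2\alpha-A_{g\alpha}c_\alpha)\varepsilon_\theta$. Since the $\varepsilon_\theta$ add up to $1$, the two defining ideals correspond to each other.
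\end{proof}

\begin{thm}\label{thm:species}
The following are equivalent:
\begin{enumerate}
\item for every $i\in Q_0$ we have $\prod_{t(\alpha)=i}c_\alpha=\prod_{h(\beta)=i}\gamma_\beta^{-1}(c_\beta)$;
\item the $k$-algebra $\Lambda(\gamma,c)$ is twisted periodic;
\item $\Lambda(\gamma,c)$ is self-injective.
\end{enumerate}
If they hold, then $\widetilde c$ is a cycle, all simple $\Lambda(\gamma,c)$-modules have period $4$, the algebra is symmetric if and only if $[\widetilde c\,]=1$ in $H_1(\widetilde\Sigma;K^\times)$, and its period is $4\cdot\ord([\widetilde c\,]^2)$.
\end{thm}

\begin{proof}
Write $\Lambda=\Lambda(\gamma,c)$ and $\widetilde\Lambda=K\otimes_k\Lambda\cong\Lambda(\widetilde c\,)$. The arrows ending at $(i,\theta)$ are the $(\beta,\theta\gamma_\beta^{-1})$ with $h(\beta)=i$. So (1) says precisely that $\widetilde c$ is a cycle. If (3) holds, then $\widetilde\Lambda$ is self-injective, and (1) follows from Theorem \ref{thm:split}. We already know that (2) implies (3).

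Assume (1), and let $M=\Omega^4_{\Lambda^e}(\Lambda)$. By fact (d) and Proposition \ref{prop:resolution}, the bimodule $K\otimes_kM$ is free of rank one on each side, and hence so is $M$. A left generator of $M$ identifies it with $\Lambda_\sigma$ for some $k$-algebra endomorphism $\sigma$. The right action on $M$ is faithful, so $\sigma$ is injective and thus an automorphism. This proves (2).

If $S$ is a simple $\Lambda$-module, then $K\otimes_kS$ is semisimple. Hence $\Omega^4S\cong S$ by fact (d). The proof of Proposition \ref{prop:resolution} shows that the first three syzygies of a simple $\widetilde\Lambda$-module have dimension greater than $1$. Therefore $\dim\Omega^nS>\dim S$ for $n=1,2,3$, and $S$ has period $4$.

Being symmetric, and the condition $\Omega^n_{\Lambda^e}(\Lambda)\cong\Lambda$, both assert that two bimodules are isomorphic. By fact (d), each holds for $\Lambda$ if and only if it holds for $\widetilde\Lambda$. The remaining claims thus follow from Theorem \ref{thm:split}.
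\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The once-punctured torus}

\begin{ex}\label{ex:torus}
Let $Q$ have vertex set $\mathbb{Z}/3$ and arrows $x_i,y_i:i\to i+1$. Let $fx_i=x_{i+1}$ and $fy_i=y_{i+1}$. There are two $f$-orbits and a single $g$-orbit, so $\Sigma$ has Euler characteristic $3-6+3=0$ and is a torus. A $1$-chain is a boundary if and only if it is constant on the $x_i$ and constant on the $y_i$.

Take $N=6$ and $q\in k^\times$. Let $c_{x_0}=q$ and $c_{y_0}=q^{-1}$, and let $c$ be $1$ on the other arrows. Then $c$ is a cycle, and $\Lambda(c)$ has dimension $36$ and period $4\cdot\ord(q^2)$. For $q$ of infinite order, this recovers Enomoto's theorem \cite{Enomoto} that a $36$-dimensional counterexample exists.
\end{ex}

\subsection{Local algebras}

\begin{thm}\label{thm:local}
Let $K/k$ be a cyclic extension of degree $3$, let $a\in K^\times$, and let $L(a)$ be given by \eqref{eq:local}.
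\begin{enumerate}
\item $L(a)$ is a local $k$-algebra of length $12$, with residue field $K$.
\item It is twisted periodic, and its simple module has period $4$.
\item It is symmetric if and only if $a\in k$.
\item Its period is four times the order of $a^2$ in $K^\times/k^\times$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Q$ have one vertex and two loops $x,y$, and let $f$ be the identity. Then $g$ interchanges $x$ and $y$. Take $N=6$ and $\gamma_x=\gamma_y=\rho$. This modulating function is flat because $\rho^3=1$. Set $c_x=a$ and $c_y=a^{-1}$.

We have $A_{gx}=yxyxy$ and $A_{gy}=xyxyx$. A path is mixed exactly when it contains one of $x^2y$, $xy^2$, $y^2x$, $yx^2$. Hence $L(a)=\Lambda(\gamma,c)$. Condition (1) of Theorem \ref{thm:species} holds, since both of its sides equal $1$. This proves (2).

The covering $(\widetilde Q,\widetilde f)$ is the triangulation quiver of Example \ref{ex:torus}, with $x_i=(x,\rho^i)$ and $y_i=(y,\rho^i)$. By Lemma \ref{lemma:base-change}, Lemma \ref{lemma:span} and Proposition \ref{prop:frobenius}(1), the algebra $L(a)$ has dimension $36$ over $k$, and the ideal generated by $x$ and $y$ is nilpotent. The quotient by this ideal is $K$. This proves (1).

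Finally, $\widetilde c_{x_i}=\rho^i(a)$ and $\widetilde c_{y_i}=\rho^i(a)^{-1}$. By the description of boundaries in Example \ref{ex:torus}, we have $[\widetilde c\,]^n=1$ if and only if $\rho$ fixes $a^n$, that is, if and only if $a^n\in k$. Now (3) and (4) follow from Theorem \ref{thm:species}.
\end{proof}

\begin{coro}\label{coro:local}
Suppose that $k$ has a cyclic extension of degree $3$ and is not algebraic over a finite field. Then Question \ref{q:periodicity} has a negative answer for local $k$-algebras of length $12$.
\end{coro}

\begin{proof}
We use the following lemma of Kaplansky \cite{Kaplansky}. If $K/k$ is a proper field extension such that every element of $K$ has a positive power in $k$, then $K$ has positive characteristic, and it is either purely inseparable over $k$ or algebraic over its prime field. Hence a cyclic cubic extension $K$ of our field $k$ contains an element $a$ of infinite order in $K^\times/k^\times$. Apply Theorem \ref{thm:local}.
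\end{proof}

\begin{ex}
The following explicit choices do not need Kaplansky's lemma.
\begin{enumerate}
\item Let $k=\mathbb{Q}$, $a=2\cos(2\pi/7)$ and $K=\mathbb{Q}(a)$. The conjugates of $a$ have distinct absolute values, so no positive power of $a$ is rational. Hence $L(a)$ is not periodic.
\item Let $F$ be any field, let $K=F(a)$ with $a$ transcendental, and let $\rho$ be the $F$-automorphism of order $3$ given by $\rho(a)=1/(1-a)$. By L\"uroth's theorem, its fixed field $k$ is a rational function field $F(w)$. For $n\geq1$ we have $\rho(a^n)=(1-a)^{-n}\neq a^n$, so $L(a)$ is not periodic.
\item Let $k=\mathbb{F}_q$, and let $a$ generate $\mathbb{F}_{q^3}^\times$. The group $\mathbb{F}_{q^3}^\times/\mathbb{F}_q^\times$ is cyclic of odd order $q^2+q+1$. So $L(a)$ has period $4(q^2+q+1)$, although its length is $12$ and its simple module has period $4$.
\end{enumerate}
\end{ex}

\begin{remark}
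By Theorem \ref{thm:species}, every symmetric algebra of the form $\Lambda(\gamma,c)$ has period $4$. A symmetric counterexample to the periodicity conjecture, if there is one, must therefore lie outside this family.
\end{remark}

\section{Technical proofs}\label{sec:technical}

In this section we prove Proposition \ref{prop:resolution}. We keep the notation of Section \ref{sec:potential}.

\subsection{A complex of projective bimodules}

Consider the projective bimodules
\[
\PP_0=\PP_3=\bigoplus_{i\in Q_0}\Lambda e_i\otimes_ke_i\Lambda,\qquad
\PP_1=\bigoplus_{\alpha\in Q_1}\Lambda e_{t(\alpha)}\otimes_ke_{h(\alpha)}\Lambda,\qquad
\PP_2=\bigoplus_{\alpha\in Q_1}\Lambda e_{h(\alpha)}\otimes_ke_{t(\alpha)}\Lambda.
\]
Denote the standard generators of their summands by $[i]$, $[\alpha]$ and $[\alpha^*]$, respectively. Let $\partial:kQ\to\PP_1$ be the derivation with $\partial e_i=0$ and $\partial\alpha=[\alpha]$. Let $d_0:\PP_0\to\Lambda$ be the multiplication, and define bimodule maps $d_n:\PP_n\to\PP_{n-1}$ by
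\[
d_1[\alpha]=\alpha[h(\alpha)]-[t(\alpha)]\alpha,\qquad
d_2[\alpha^*]=\partial R_\alpha,\qquad
d_3[i]=\sum_{t(\alpha)=i}\alpha[\alpha^*]-\sum_{h(\beta)=i}s_\beta[\beta^*]\beta.
\]
Clearly $d_0d_1=0$. For a path $p$ we have $d_1\partial p=p[h(p)]-[t(p)]p$, so $d_1d_2=0$. Since $R_\alpha=0$ in $\Lambda$, we have $\partial(\alpha R_\alpha)=\alpha\,\partial R_\alpha$ and $\partial(R_\beta\beta)=(\partial R_\beta)\beta$. Applying $\partial$ to \eqref{eq:twisted-cyclic} therefore gives $d_2d_3=0$.

Let $(b^\vee)_{b\in\B}$ be the basis of $\Lambda$ such that $\lambda(b^\vee b')=\delta_{b,b'}$. If $b\in e_i\Lambda e_j$, then $b^\vee\in e_j\Lambda e_i$. Moreover, $e_i^\vee=\omega_i$. For every $a\in\Lambda$, the following identities hold in $\Lambda\otimes_k\Lambda$:
\begin{equation}\label{eq:casimir}
\sum_{b\in\B}ab\otimes b^\vee=\sum_{b\in\B}b\otimes b^\vee a,\qquad
\sum_{b\in\B}ba\otimes b^\vee=\sum_{b\in\B}b\otimes\nu^{-1}(a)b^\vee.
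\end{equation}
To see this, take $m\in\Lambda$ and apply the functional $\lambda(-\cdot m)$ to the second tensor factor. Both sides of the first identity become $am$. By \eqref{eq:nakayama}, both sides of the second become $ma$.

Now set
\[
\xi=\sum_{b\in\B}b\otimes\nu^2(b^\vee)\in\PP_3.
\]
The component of $d_3\xi$ in the summand generated by $[\alpha^*]$ is
\[
\sum_{b\in\B}b\alpha\otimes\nu^2(b^\vee)-s_\alpha\sum_{b\in\B}b\otimes\alpha\,\nu^2(b^\vee).
\]
By the second identity in \eqref{eq:casimir}, the first sum equals $\sum_bb\otimes\nu(\alpha)\nu^2(b^\vee)$. Since $\nu(\alpha)=s_\alpha\alpha$, we get $d_3\xi=0$.

The first identity in \eqref{eq:casimir} gives $a\xi=\xi\nu^2(a)$. So the rule $d_4(a)=a\xi$ defines a bimodule map $\Lambda_{\nu^{-2}}\to\PP_3$. We have obtained a complex
\begin{equation}\label{eq:complex}
0\to\Lambda_{\nu^{-2}}\xrightarrow{d_4}\PP_3\xrightarrow{d_3}\PP_2\xrightarrow{d_2}\PP_1\xrightarrow{d_1}\PP_0\xrightarrow{d_0}\Lambda\to0.
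\end{equation}
The images of $d_1$, $d_2$ and $d_3$ lie in the radicals of their targets, because $R_\alpha$ involves only paths of length at least $2$. The same holds for $d_4$, because for each $b\in\B$ one of $b$ and $b^\vee$ lies in $J$.

\subsection{Proof of Proposition \ref{prop:resolution}}

The complex \eqref{eq:complex} is bounded and its terms are finitely generated projective left modules. So it is exact provided it becomes exact after applying $S_i\otimes_\Lambda-$ for each simple module $S_i=e_i\Lambda/e_iJ$. Fix $i$, and let $\alpha,\oa$ be the arrows starting at $i$. The resulting complex of right modules is
\begin{equation}\label{eq:simple-complex}
0\to S_i\xrightarrow{\delta_4}e_i\Lambda\xrightarrow{\delta_3}\bigoplus_{h(\beta)=i}e_{t(\beta)}\Lambda\xrightarrow{\delta_2}e_{h(\alpha)}\Lambda\oplus e_{h(\oa)}\Lambda\xrightarrow{\delta_1}e_i\Lambda\to S_i\to0.
\end{equation}
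Put $n=N_\alpha+N_{\oa}=\dim e_i\Lambda$ and $n'=N_{f\alpha}+N_{f\oa}$. By Proposition \ref{prop:frobenius}(1) and \eqref{eq:fg},
\[
\dim e_{h(\alpha)}\Lambda=N_{f\alpha}+N_\alpha\qquad\text{and}\qquad\dim e_{t(f^2\alpha)}\Lambda=N_{\oa}+N_{f\alpha},
\]
and similarly for $\oa$. So the source and the target of $\delta_2$ both have dimension $n+n'$.

\emph{The outer maps.} The image of $\delta_1$ is $e_iJ$, so $\dim\ker\delta_1=n'+1$. The kernel of $\delta_3$ consists of the $m\in e_i\Lambda$ with $Jm=0$. Such an $m$ satisfies $\lambda(Jm)=0$, so it is a multiple of $\omega_i$, by the description of the matrix $(\lambda(bb'))$ in the proof of Proposition \ref{prop:frobenius}. On the other hand, $\delta_4$ sends the generator of $S_i$ to $\nu^2(\omega_i)\neq0$. Hence $\delta_4$ is injective, its image is $\ker\delta_3$, and $\operatorname{rank}\delta_3=n-1$.

Exactness at the two remaining places therefore amounts to the inequality
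\begin{equation}\label{eq:rank}
\operatorname{rank}\delta_2\geq n'+1.
\end{equation}

\emph{The rank of $\delta_2$.} We still write $[\alpha]$ and $[\oa]$ for the generators of the target of $\delta_2$. Let $\beta=f^2\alpha$, and write $A_{\oa}=\oa A'_{\oa}$. Since $r_\beta=\alpha\cdot f\alpha-c_\beta A_{\oa}$, the image of $\delta_2$ contains
\[
\eta_\alpha=[\alpha]f\alpha-c_\beta[\oa]A'_{\oa}.
\]
It also contains the element $\eta_{\oa}$ obtained by interchanging $\alpha$ and $\oa$.

The $g$-path $A'_{\oa}$ has length $N_{\oa}-2\geq2$. Its last arrow is $g^{-1}\beta$, which forms an $f$-step with $\overline{\beta}=g(f\alpha)$. So if $p$ is a $g$-path starting with $g(f\alpha)$, then $A'_{\oa}p$ is mixed, and
\[
\eta_\alpha p=[\alpha]\,f\alpha\cdot p.
\]
Let the length of $p$ run from $1$ to $N_{f\alpha}-1$, and include $\eta_\alpha$ itself. This gives $N_{f\alpha}$ elements of the image. Their $[\alpha]$-components are the $g$-paths of lengths $1,\ldots,N_{f\alpha}$ that start with $f\alpha$. In the same way, $\eta_{\oa}$ gives $N_{f\oa}$ elements, whose $[\oa]$-components are the $g$-paths of lengths $1,\ldots,N_{f\oa}$ that start with $f\oa$. One more element of the image is
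\[
\eta_\alpha\beta=c_\alpha[\alpha]A_{g\alpha}-c_\beta[\oa]A_{g\oa}.
\]

To each of these $n'+1$ elements attach the component just named, and attach $[\alpha]A_{g\alpha}$ to the last one. Up to non-zero scalars, these are distinct vectors of the basis of $e_{h(\alpha)}\Lambda\oplus e_{h(\oa)}\Lambda$ given by $\B$. The only other basis vectors that occur in our elements are $[\oa]A'_{\oa}$, $[\alpha]A'_\alpha$ and $[\oa]A_{g\oa}$. None of these three is an attached vector: their paths start with $g\oa$, $g\alpha$ and $g\oa$, respectively, and $A'_\alpha$ is shorter than $A_{g\alpha}$. Hence the $n'+1$ elements are linearly independent, and \eqref{eq:rank} holds.

\emph{Conclusion.} The complex \eqref{eq:complex} is exact, and the images of $d_1,\ldots,d_4$ lie in the radicals. Therefore $\Omega^4_{\Lambda^e}(\Lambda)\cong\Lambda_{\nu^{-2}}$. By \eqref{eq:simple-complex}, we have $\Omega^4S_i\cong S_i$, whereas $\Omega S_i$, $\Omega^2S_i$ and $\Omega^3S_i$ have dimensions $n-1$, $n'+1$ and $n-1$, all greater than $1$. So $S_i$ has period exactly $4$. This completes the proof of Proposition \ref{prop:resolution}. \qed

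\end{document}
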